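\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\Law}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SMP}{\operatorname{SMP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newenvironment{keypoint}{\begin{quote}\small\noindent\textbf{Key point.}\ }{\end{quote}}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\ }

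\title{\textbf{Sudakov minoration for weighted Orlicz balls}\\[7pt]
  \large A short proof by splitting the coordinates in two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\small\textbf{This paper was written by an AI system.}
\end{center}

\begin{abstract}
Bednorz, Martynek and Meller proved that Sudakov minoration holds, with a
universal constant, for every density proportional to
\[
 e^{-\lambda\sum_i|x_i|}\ind_{\{\sum_i\phi_i(|x_i|)\le E\}},
\]
where the $\phi_i$ are arbitrary Orlicz functions. We give a short proof
of their theorem in its full generality. The coordinates can be divided
into two blocks so that the marginal density of each block is at most nine
times that of a product log-concave measure. This one bound compares the
two measures in both directions, and minoration passes from the product
measure to the constrained one. No coupling, transport map or negative
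association is needed.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification:} 60G15, 60G17, 60E15.\\
\textbf{Keywords:} Sudakov minoration; generalized Orlicz balls;
log-concave measures; marginal densities; convex order.}

\tableofcontents

\bigskip
\noindent\textbf{Guide to the paper.}
Section~\ref{sec:history} describes earlier work, and
Sections~\ref{sec:setting}--\ref{sec:transfer} reduce the theorem to a
comparison with a product vector. Section~\ref{sec:tools} collects
standard facts about log-concavity. The comparison is proved in
Sections~\ref{sec:reference}--\ref{sec:completion}. The last two sections
contain examples and remarks, and are not part of the proof.

\medskip
\noindent\textbf{The central estimate.}
If $X$ has the density above, there are a product log-concave vector $V$
and a partition $\{1,\dots,d\}=I\cup J$ with
\[
 \boxed{\quad \Law(X_I)\le9\,\Law(V_I),\qquad
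              \Law(X_J)\le9\,\Law(V_J).\quad}
\]

\section{Historical introduction and earlier proofs}\label{sec:history}

\subsection{From Gaussian vectors to log-concave vectors}
Sudakov's inequality \cite{Sudakov} bounds the expected maximum of a
Gaussian family from below in terms of its size and its separation. If the
separation of $e^p$ variables is measured in $L_p$, the statement makes
sense without Gaussianity. Talagrand \cite{Tal93,Tal94} proved it for
linear forms in independent signs and in independent variables with
density proportional to $e^{-|x|^r}$, $r\ge1$. Lata\l a \cite{Lat97}
extended it to independent symmetric variables with log-concave tails.
In \cite{Lat14} he conjectured it for all log-concave vectors and verified
it for, among others, the uniform measures on $\ell_r$ balls.

\subsection{Three routes to Orlicz balls}
The theorem considered here is due to Bednorz, Martynek and Meller
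\cite{BMM}. They construct, one coordinate at a time, a monotone quantile
coupling of the constrained laws at different energy levels. They then
calibrate a product measure at a median and increase its tilt until high
energies become rare. The product vector is corrected along the coupling,
and the residual is estimated and absorbed. A separate likelihood-ratio
argument gives the comparison in the other direction.

Two later preprints of the same authors treat larger classes. The first
\cite{BMMna} concerns unconditional log-concave vectors with negatively
associated magnitudes, and reaches Orlicz balls through negative
association theorems going back to \cite{PW}. The second \cite{BMMunc},
presented by its authors as a proof candidate, concerns all unconditional
log-concave vectors. Both use the sparse reduction of \cite{Bed14} and a
combinatorial selection of joint-tail witnesses. The second also needs a
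triangular transport estimate.

\subsection{Gibbs products and their marginals}
Several ingredients below are borrowed. From \cite{BMM} we take the plan
of comparing $X$ with a Gibbs product vector, the transfer lemma, and the
device of adding an exponential variable to the energy. For $\ell_r$ balls
that device appears in \cite{BGMN}. Kolesnikov and Milman \cite{KM}
compared Orlicz balls with product measures at levels where the
exponentially weighted volume is large, and our choice of the tilt is of
the same kind.

Writing a marginal of a conditioned product measure as a ratio of two
one-dimensional densities is classical; see Diaconis and Freedman
\cite{DF87,DF88}. For identically distributed coordinates, the local limit
theorem shows that the ratio stays bounded as long as a fixed proportion
of the coordinates is integrated out. Asymptotic results on marginals of
Orlicz balls were obtained in \cite{BW,JP}.

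\subsection{The mechanism of the present proof}
We add two observations. First, the ratio can be bounded by a universal
constant, in every dimension and for unrelated functions $\phi_i$.
Log-concavity replaces the local limit theorem, provided that one
integrates out about half of the \emph{variance of the energy} rather than
half of the coordinates. Second, bounds for two complementary marginals
are enough for minoration, because the vector is the sum of its two
projections.

\begin{keypoint}
The quantities to be compared are expectations of convex functions. Up to
a factor of two they can be estimated on each block separately, so the
dependence between the blocks never has to be examined.
\end{keypoint}

\section{The setting and the two theorems}\label{sec:setting}

\subsection{The measures}
Let $d\ge1$, $E>0$ and $\lambda\ge0$, and write $[d]=\{1,\dots,d\}$.
Let $\phi_1,\dots,\phi_d:[0,\infty)\to[0,\infty)$ be convex and strictly
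increasing, with $\phi_i(0)=0$. Such functions are continuous and grow at
least linearly at infinity. Throughout, $X$ is a random vector in $\R^d$
with density proportional to
\begin{equation}\label{eq:measure}
 e^{-\lambda\norm{x}_1}\ind_{\{\Phi(x)\le E\}},
 \qquad \Phi(x)=\sum_{i=1}^d\phi_i(|x_i|).
\end{equation}
For $J\subset[d]$, we identify $\R^J$ with a coordinate subspace and denote
by $x_J$ the orthogonal projection of $x$ onto it. In particular,
$\Phi(x_J)=\sum_{j\in J}\phi_j(|x_j|)$. The law of a random vector $Y$ is
denoted by $\Law(Y)$.

\subsection{The minoration principle}
For a symmetric integrable vector $Y$ and a finite nonempty
$T\subset\R^d$, put $W_Y(T)=\E\max_{t\in T}\ip{t}{Y}$.

\begin{definition}
We say that $Y$ satisfies $\SMP(\kappa)$ if $W_Y(T)\ge\kappa a$ whenever
$p\ge1$, $a>0$, $|T|\ge e^p$ and $\norm{\ip{t-u}{Y}}_p\ge a$ for all
distinct $t,u\in T$.
\end{definition}

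\begin{theorem}[{Sudakov minoration \cite[Theorem~2.2]{BMM}}]\label{thm:main}
There is a universal $\kappa>0$ such that $X$ satisfies $\SMP(\kappa)$ for
every choice of $d$, $E$, $\lambda$ and $\phi_1,\dots,\phi_d$.
\end{theorem}

\subsection{The comparison that implies it}
For integrable vectors, $Y\cx Y'$ means that $\E F(Y)\le\E F(Y')$ for all
convex $F:\R^d\to\R$. The value $+\infty$ is allowed.

\begin{theorem}[Comparison with a product vector]\label{thm:comparison}
There is a $\tau>0$, depending only on the data in \eqref{eq:measure}, such
that the vector $V$ with independent coordinates of densities
\begin{equation}\label{eq:product}
 c_i\,e^{-\lambda|v|-\tau\phi_i(|v|)},\qquad v\in\R,
\end{equation}
satisfies
\begin{equation}\label{eq:comparison}
 X\cx18V,\qquad \E q(V)\le C\,\E q(X)\quad\text{for all seminorms }q.
\end{equation}
Here the $c_i$ are normalizing factors and $C$ is a universal constant.
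\end{theorem}

This is \cite[Theorem~2.3]{BMM} with different absolute constants; see
Section~\ref{sec:scope}.

\section{Why the comparison is enough}\label{sec:transfer}
We recall the transfer argument of \cite[Lemma~3.1]{BMM}.

\begin{lemma}[Transfer]\label{lem:transfer}
If \eqref{eq:comparison} holds and $V$ satisfies $\SMP(\kappa_0)$, then $X$
satisfies $\SMP(\kappa_0/(18C))$.
\end{lemma}
\begin{proof}
Let $|T|\ge e^p$, and let $T$ be $a$-separated in $L_p$ for $X$. The
functions $x\mapsto|\ip{t-u}{x}|^p$ are convex, so $T$ is
$(a/18)$-separated for $V$. Hence $W_V(T)\ge\kappa_0a/18$. The seminorm
$q(x)=\max_{t,u\in T}\ip{t-u}{x}$ has $\E q(Y)=2W_Y(T)$ for symmetric $Y$.
Therefore $W_X(T)\ge W_V(T)/C$.
\end{proof}

\subsection*{A roadmap for the comparison}
The density of $X_I$ with respect to $V_I$ is a ratio of values of two
log-concave densities on the line. We choose $\tau$ so that the denominator
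is a maximal value, and $I$ so that the two variances are comparable. The
ratio is then bounded, and both parts of \eqref{eq:comparison} follow
block by block.

\section{Three external inputs and two elementary lemmas}\label{sec:tools}

\subsection{The inputs}
We quote the same three published results as \cite{BMM}.
\begin{itemize}
\item \emph{Pr\'ekopa's theorem} \cite{Prekopa}. If $G(x,y)\ge0$ is
log-concave and $\int G(x,y)\,dy$ is finite for every $x$, then this
integral is a log-concave function of $x$.
\item \emph{Borell's inequality} \cite{Borell}, \cite[Appendix~III]{MS}.
There is a universal $B\ge1$ such that every log-concave vector $U$ and
every seminorm $q$ satisfy
\begin{equation}\label{eq:borell}
 \E q(U)^2\le B\,\bigl(\E q(U)\bigr)^2<\infty.
\end{equation}
\item \emph{Lata\l a's theorem} \cite{Lat97}, \cite[Example~1.5]{Lat14}.
There is a universal $\kappa_{\rm ind}>0$ such that every vector with
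independent symmetric log-concave coordinates satisfies
$\SMP(\kappa_{\rm ind})$.
\end{itemize}
The next two lemmas are also known. The first can be found in \cite{BM},
and the second follows from the small-ball estimate of \cite{Lat99}. Both
have short direct proofs, which we include.

\subsection{The variance determines the height of a log-concave density}
\begin{lemma}\label{lem:height}
If a real random variable $S$ has a log-concave density $f$, then
\[
 \tfrac1{12}\le(\sup f)^2\,\Var S\le2.
\]
\end{lemma}
\begin{proof}
Let $x$ be an interior point of $\{f>0\}$. By Pr\'ekopa's theorem,
$t\mapsto\log\PP(S>t)$ is concave, and its slope at $x$ is at most $-f(x)$.
Thus $\PP(S>x+u)\le\PP(S>x)e^{-uf(x)}$ for $u\ge0$. Adding the analogous
bound for the left tail gives $\PP(|S-x|>u)\le e^{-uf(x)}$, whence
$\Var S\le\E(S-x)^2\le2/f(x)^2$. Taking the supremum over $x$ proves the
upper bound. For the lower bound, put $m=\sup f$ and integrate
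$\PP(|S-\E S|>u)\ge1-2mu$ against $2u\,du$ over $[0,1/(2m)]$.
\end{proof}

\subsection{A bounded density cannot shrink a seminorm}
\begin{lemma}\label{lem:shrink}
If $U$ is log-concave and $\Law(Y)\le K\Law(U)$, then
$\E q(U)\le(eK)^B\,\E q(Y)$ for every seminorm $q$.
\end{lemma}
\begin{proof}
Put $L(\theta)=\E e^{-\theta q(U)}$ for $\theta\ge0$. The law of $U$
reweighted by $e^{-\theta q}/L(\theta)$ is log-concave, and for this law
\eqref{eq:borell} reads $LL''\le B(L')^2$. Hence
\[
 (L^{-B})''=BL^{-B-2}\bigl((B+1)(L')^2-LL''\bigr)\ge0,
\]
and the tangent at zero gives $L(\theta)^{-B}\ge1+B\theta\,\E q(U)$.
Now let $m>\E q(Y)$. By the hypothesis and Jensen's inequality,
$KL(1/m)\ge\E e^{-q(Y)/m}\ge e^{-1}$. Consequently
$\E q(U)/m\le L(1/m)^{-B}\le(eK)^B$. Let $m\downarrow\E q(Y)$.
\end{proof}

\section{The product reference: calibration at a mode}\label{sec:reference}

\subsection{Choosing the parameter}
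For $J\subset[d]$ and $s\in\R$, let
\[
 Z_J(s)=\int_{\R^J}e^{-\lambda\norm{y}_1}\ind_{\{\Phi(y)\le s\}}\,dy,
 \qquad Z=Z_{[d]},\qquad Z_\varnothing=\ind_{[0,\infty)}.
\]
The integrand is log-concave in $(y,s)$, so each $Z_J$ is log-concave by
Pr\'ekopa's theorem. On $(0,\infty)$ the function $Z$ is positive and
strictly increasing. Let $\tau>0$ be the slope of a supporting line of
$\log Z$ at $E$, and let $V$ be given by \eqref{eq:product}.

Multiplying $E$ and all the $\phi_i$ by $\tau$ does not change $X$, so from
now on we assume that $\tau=1$. The supporting line then says that
\begin{equation}\label{eq:mode}
 s\longmapsto e^{-s}Z(s)\quad\text{attains its maximum at }s=E.
\end{equation}

\subsection{The density of a marginal}
Let $H$ be a standard exponential variable independent of $V$, and put
$c_J=\prod_{j\in J}c_j$. The variable $S_J=\Phi(V_J)+H$ has the density
\begin{equation}\label{eq:fJ}
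 f_J(s)=\E\bigl[e^{-(s-\Phi(V_J))}\ind_{\{\Phi(V_J)\le s\}}\bigr]
       =c_J\,e^{-s}Z_J(s),
\end{equation}
which is log-concave. Write $S=S_{[d]}$ and $f=f_{[d]}$. By
\eqref{eq:mode}, $f(E)=\sup f$.

\begin{lemma}[Marginal bound]\label{lem:marginal}
For every partition $[d]=I\cup J$,
\[
 \Law(X_I)\le\Bigl(\frac{24\Var S}{\Var S_J}\Bigr)^{1/2}\Law(V_I).
\]
\end{lemma}
\begin{proof}
There is nothing to prove if $I$ is empty. Otherwise, at $y\in\R^I$ the
densities of $X_I$ and $V_I$ are
\[
 e^{-\lambda\norm{y}_1}\frac{Z_J(E-\Phi(y))}{Z(E)}
 \qquad\text{and}\qquad
 c_I\,e^{-\lambda\norm{y}_1-\Phi(y)}.
\]
By \eqref{eq:fJ} and $c_Ic_J=c_{[d]}$, their ratio equals
\begin{equation}\label{eq:ratio}
 \frac{f_J(E-\Phi(y))}{f(E)}\le\frac{\sup f_J}{\sup f}.
\end{equation}
Apply Lemma~\ref{lem:height} to $f_J$ and to $f$.
\end{proof}

\section{Two blocks with bounded density}\label{sec:blocks}
\begin{proposition}\label{prop:blocks}
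There is a partition $[d]=I\cup J$, possibly with an empty part, such that
\[
 \Law(X_I)\le9\,\Law(V_I)\qquad\text{and}\qquad\Law(X_J)\le9\,\Law(V_J).
\]
\end{proposition}
\begin{proof}
Put $v_i=\Var\phi_i(|V_i|)$ and $v(J)=\sum_{j\in J}v_j$. By independence,
$\Var S_J=1+v(J)$.

\proofstep{Each coordinate contributes at most two.}
Convexity and $\phi_i(0)=0$ give $\phi_i(r+u)\ge\phi_i(r)+\phi_i(u)$ for
$r,u\ge0$. Therefore
\[
 \PP(|V_i|>r)=2c_i\int_0^\infty e^{-\lambda(r+u)-\phi_i(r+u)}\,du
 \le e^{-\phi_i(r)}.
\]
Choosing $r$ with $\phi_i(r)=z$, we get $\PP(\phi_i(|V_i|)>z)\le e^{-z}$
for all $z>0$. Hence $v_i\le\E\phi_i(|V_i|)^2\le2$.

\proofstep{The variance can be shared almost equally.}
Start with two empty blocks, and add the indices one at a time to a block
whose current sum of the $v_i$ is smallest. The two sums never differ by
more than $2$. For the resulting partition,
\[
 \Var S=1+v(I)+v(J)\le3+2v(J)\le3\Var S_J,
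\]
and likewise $\Var S\le3\Var S_I$. Since $24\cdot3<9^2$,
Lemma~\ref{lem:marginal} gives both bounds.
\end{proof}

\section{Completion of the proof}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Take $I,J$ from Proposition~\ref{prop:blocks}. If $Y$ is $X$ or $V$, then
$Y_I-Y_J$ has the same law as $Y$, and $Y_I$ is the average of these two
vectors. Hence
\begin{equation}\label{eq:projection}
 Y_I\cx Y,\qquad\text{and similarly}\qquad Y_J\cx Y.
\end{equation}

\proofstep{Convex order.}
Let $F$ be convex. Both $X$ and $V$ are centered, so after subtracting an
affine function we may assume that $F\ge0$ and $F(0)=0$. Then
$9F(x)\le F(9x)$. Proposition~\ref{prop:blocks} and \eqref{eq:projection}
give
\[
 \E F(2X_I)\le9\,\E F(2V_I)\le\E F(18V_I)\le\E F(18V),
\]
and the same holds for $J$. Since $F(X)\le\frac12F(2X_I)+\frac12F(2X_J)$,
we conclude that $X\cx18V$.

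\proofstep{Seminorms.}
The vectors $V_I$ and $V_J$ are log-concave. Lemma~\ref{lem:shrink} with
$K=9$, followed by \eqref{eq:projection}, yields
\[
 \E q(V)\le\E q(V_I)+\E q(V_J)
 \le(9e)^B\bigl(\E q(X_I)+\E q(X_J)\bigr)
 \le2(9e)^B\,\E q(X).
\]
So \eqref{eq:comparison} holds with $C=2(9e)^B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The densities \eqref{eq:product} are even and log-concave, so $V$ satisfies
$\SMP(\kappa_{\rm ind})$ by Lata\l a's theorem. By
Theorem~\ref{thm:comparison} and Lemma~\ref{lem:transfer}, $X$ satisfies
$\SMP(\kappa)$ with the universal constant
$\kappa=\kappa_{\rm ind}/(18C)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The cross-polytope: why one block is not enough}
Let $\lambda=0$, $\phi_i(u)=u$ and $E=d$. Then $Z(s)=(2s)^d/d!$ for $s>0$,
and $\tau=1$. If $|J|=k$, then $f_J(s)=s^ke^{-s}/k!$, whose maximum is of
order $(k+1)^{-1/2}$. The supremum of the ratio in \eqref{eq:ratio} is
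therefore of order $\sqrt{d/(k+1)}$. For the whole vector, $k=0$ and the
supremum grows like $\sqrt d$. For a block of half the coordinates it
stays bounded.

\subsection{Mixed powers: what the blocks balance}
Let $\lambda=0$ and $\phi_i(u)=u^{r_i}$ with $r_i\ge1$. Then $Z(s)$ is
proportional to $s^\alpha$, where $\alpha=\sum_i1/r_i$, so
$\tau=\alpha/E$. The variable $\tau\phi_i(|V_i|)$ has the gamma law of
shape $1/r_i$ and rate one, and thus $v_i=1/r_i$. The two blocks share the
sum $\sum_i1/r_i$ almost equally, although their cardinalities may be very
different.

\section{The scope of the argument}\label{sec:scope}

\subsection{The constants in the comparison}
In \cite[Theorem~2.3]{BMM} the comparison is normalized as $X\cx2MV$ and
$\E q(V)\le2\E q(X)$, with $M$ universal and a different choice of $\tau$.
Our Theorem~\ref{thm:comparison} gives these two inequalities for the
product vector $(2/C)V$, with $M=9C/2$. We do not claim the value $2$ for
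the undilated vector \eqref{eq:product}, and we do not reprove the
monotone coupling of \cite{BMM}. Neither is needed for
Theorem~\ref{thm:main}.

\subsection{Assumptions that can be relaxed}
The weight $e^{-\lambda\norm{x}_1}$ entered only as a product of positive,
even, log-concave functions of single coordinates. The same proof, with the
same constants, applies to any such weight, used both in
\eqref{eq:measure} and in \eqref{eq:product}. It also allows $\phi_i$ to
vanish on a bounded initial interval. The additive form of the constraint
is essential for \eqref{eq:ratio}, so the argument does not address the
general classes studied in \cite{BMMna,BMMunc}.

\section*{Summary of notation}
\addcontentsline{toc}{section}{Summary of notation}
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$X$, $V$ & The constrained vector and its product reference.\\
$x_J$ & Projection of $x$ onto the coordinates in $J$.\\
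$Z_J(s)$ & Weighted volume of $\{\Phi\le s\}$ in $\R^J$.\\
$S_J$, $f_J$ & The variable $\Phi(V_J)+H$ and its density, when $\tau=1$.\\
$v_i$ & Variance of $\phi_i(|V_i|)$, when $\tau=1$.\\
$B$, $\kappa_{\rm ind}$ & The constants of Borell and of Lata\l a.\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
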